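# Minkowski content and exact Hausdorff measure on the boundary for SLE$_\kappa(\underline\rho)$ with arbitrary force points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan constructed the Minkowski content measure on the boundary points of an SLE$_\kappa(\underline\rho)$ curve lying beyond the last force point, when all force points are on one side. We construct it for arbitrary force points, on every boundary interval in the fractal regime. We prove that it is a constant multiple of the Hausdorff measure with gauge $r^d(\log\log 1/r)^{1-d}$, where $d$ is the dimension. For ordinary SLE$_\kappa$ this answers a question of Alberts and Sheffield. We also prove $n$-point estimates with constant $C^n$, and a maximal inequality with the optimal tail $\exp(-cs^{1/(1-d)})$.

## 1. Introduction

### Setting

Let $\kappa>0$, and let $\eta$ be a chordal SLE$_\kappa(\rho_1,\dots,\rho_m)$ in $\mathbb H$ from $0$ to $\infty$. The force points $v_j\in(\mathbb R\setminus\{0\})\cup\{0^-,0^+\}$ and the real weights $\rho_j$ are arbitrary, except that the total weight at each of $0^\pm$ exceeds $-2$. The curve is run up to and including its continuation threshold $\zeta\le\infty$. It is continuous, and transient if $\zeta=\infty$ [MS, Theorem 1.3]. Put
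$$K=\eta\cap\mathbb R,\qquad R=\sum_j|\rho_j|.$$

Let $J$ be any component of $\mathbb R\setminus\{0,v_1,\dots,v_m\}$, and let $\rho$ be the total weight of the force points between $0$ and $J$. For $J\subset(0,\infty)$, these are the points with $0^+\le v_j\le\inf J$. We assume only that $J$ is in the fractal regime:
$$(-2)\vee(\tfrac\kappa2-4)<\rho<\tfrac\kappa2-2 .$$
Set
$$\alpha=\frac{(\rho+2)(2\rho+8-\kappa)}{2\kappa}\in(0,1),\qquad d=1-\alpha,\qquad \varphi(r)=r^d\Big(\log\log\frac1r\Big)^{\alpha}\quad(r\text{ small}).$$
Let $\mathcal H^\varphi$ be the Hausdorff measure with gauge $\varphi$. With $|\cdot|$ denoting Lebesgue measure, write
$$\operatorname{Cont}(S;r)=r^{-\alpha}|\{u\in\mathbb R:\operatorname{dist}(u,S)\le r\}|,\qquad \operatorname{Cont}(S)=\lim_{r\to0}\operatorname{Cont}(S;r).$$

### Previous results

The dimension $d$ was found in [AS1, SZ] for ordinary SLE and in [MW] with force points. For ordinary SLE$_\kappa$, $4<\kappa<8$, Alberts and Sheffield [AS2] constructed a covariant measure on $K$. They asked whether it is a Minkowski content, and whether it is "some sort of Hausdorff content". Lawler [La] proved that the Minkowski content exists. Multi-point boundary estimates and Green's functions for ordinary SLE are in [RZ, FZ], with constants depending on the number of points.

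The best result with force points that I know of is Zhan's [Z1, Theorem 6.17]. It assumes that all force points lie on one side, that all partial sums of the weights exceed $-2$, and that $J$ is the interval beyond the last force point. It gives an atomless Minkowski content measure of full support, together with its first two moments. The same paper identifies this measure with that of [AS2] for ordinary SLE.

For the SLE curve in the bulk, an exact Hausdorff gauge was recently found in [O]. Zhan then identified that Hausdorff measure with natural length [Z2] and proved sharp tails for it [Z3]. These bulk measures give no mass to $\mathbb R$. I know of no earlier exact gauge for $K$, even for ordinary SLE.

### New results

**Theorem 1.** There is $c_*\in(0,\infty)$, depending only on $\kappa$ and $\rho$, such that almost surely, for every compact interval $I\subset\overline J$, the content $\operatorname{Cont}(K\cap I)$ exists, is finite, and satisfies
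$$\mathcal H^\varphi(K\cap I)=c_*\operatorname{Cont}(K\cap I).$$
The measure $\mu=c_*^{-1}\mathcal H^\varphi(K\cap J\cap\,\cdot\,)$ is atomless and has support $\overline{K\cap J}$.

By [Z1, Corollary 6.7], $\mu$ is the Minkowski content measure in Zhan's sense. In particular, **the Alberts–Sheffield measure is a constant multiple of the Hausdorff measure on $\eta\cap\mathbb R_+$ with gauge $r^{2-8/\kappa}(\log\log1/r)^{8/\kappa-1}$.**

Unless stated otherwise, the positive constants $c,C$ depend only on $\kappa,\rho,R$. They do not depend on the number or the positions of the force points.

**Theorem 2.** For $u_1<\dots<u_n$ in $J$, put $u_{n+1}=\infty$ and $\ell_i=\min\{u_{i+1}-u_i,\operatorname{dist}(u_i,\partial J)\}$. For all $r_i>0$,
$$\mathbb P[\operatorname{dist}(u_i,K)\le r_i\text{ for all }i]\le C^n\prod_{i=1}^n(r_i/\ell_i)^\alpha. \tag{1.1}$$
As $r\to0$, the measures $r^{-n\alpha}\mathbb P[\operatorname{dist}(u_i,K)\le r\text{ for all }i]\,du$ converge vaguely on $J^n$ to $\mathbb E\mu^{\otimes n}$. The limit has a density $G_n$, and $G_n\le C^n\prod\ell_i^{-\alpha}$ at ordered points. If the only force point is $0^+$ and $J=(0,\infty)$, then, with $u_0=0$, almost everywhere
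$$c^n\le G_n(u_1,\dots,u_n)\prod_{i=1}^n(u_i-u_{i-1})^{\alpha}\le C^n. \tag{1.2}$$

**Theorem 3.** For every compact interval $I\subset\overline J$,
$$\mathbb E\exp\Big\{c\Big(|I|^{-d}\sup_{0<r\le|I|}\operatorname{Cont}(K\cap I;r)\Big)^{1/\alpha}\Big\}\le2. \tag{1.3}$$
Hence $\operatorname{Cont}(K\cap I;r)\to\mu(I)$ in every $L^q$, $q<\infty$. The exponent is optimal. If $\eta$ hits the interior of $I$ with positive probability, then
$$\mathbb P[\mu(I)\ge s]\ge\exp(-C's^{1/\alpha}),\qquad s\ge1, \tag{1.4}$$
where $C'$ may depend on $I$ and on the force points.

We do not evaluate $c_*$, and we do not claim pointwise convergence of the Green's functions in Theorem 2.

The main tool is the martingale of the SLE/GFF coupling [Du, MS], differentiated along the boundary and integrated against piecewise linear functions. The covering argument follows the scheme of Taylor and Wendel [TW]. The final identification uses the martingale uniqueness idea of [AS2], as [Z2] does in the bulk. From [Z1] we use only the case of one force point at $0^+$.

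## 2. Preliminaries

By reflection, assume $J\subset(0,\infty)$.

### 2.1. Contact times

Let $g_t$ be the Loewner maps, $(\mathcal F_t)$ the usual filtration, and
$$dW=\sqrt\kappa\,dB+\sum_j\frac{\rho_j\,dt}{W-V_j},\qquad dV_j=\frac{2\,dt}{V_j-W},\qquad f_t=g_t-W_t .$$
Put $D_t=\max(\eta[0,t]\cap\mathbb R)$ and $T_x=\inf\{t:D_t\ge x\}$. The process $D$ is nondecreasing and right-continuous. Points of $[0,D_t]\setminus\eta[0,t]$ are cut off from $\infty$ at time $t$, so
$$K\cap[0,D_t]\subset\eta[0,t]. \tag{2.1}$$
On $(D_t,\infty)$ we have
$$\partial_tg_t=\frac2{f_t},\qquad\partial_t\log f_t'=-\frac2{f_t^2},\qquad\partial_t\frac{f_t''}{f_t'}=\frac{4f_t'}{f_t^3}. \tag{2.2}$$
Hence on this interval $g_t(u)\ge u$, $0<f_t'\le1$, and $f_t$ is convex.

Call $t$ a *contact time* if $f_t(D_t+)=0$. At a contact time, for $u>D_t$,
$$f_t(u)\le u-D_t,\qquad\frac{f_t'(u)}{f_t(u)}\ge\frac1{u-D_t},\qquad\frac{f_t(u)}{u-D_t}\ \text{ is nondecreasing}. \tag{2.3}$$
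Moreover $\psi=f_t^{-1}:(0,\infty)\to(D_t,\infty)$ is concave, with $\psi'\ge1$.

The entrance time of $D$ into a half-line $[x,\infty)$ or $(x,\infty)$, $x>0$, is a contact time whenever it is finite. Indeed, $y=D_{T_x}$ is swallowed at time $T_x$, so $f_t(y)\to0$ as $t\uparrow T_x$. Since $f_t'\le1$, this gives $f_{T_x}(u)\le u-y$ for $u>y$. The entrance time into $(x,\infty)$ is $\lim_{x'\downarrow x}T_{x'}$, and the inequality passes to this limit.

Call $v_j$ a *spectator* unless $0^+\le v_j\le\inf J$. For a spectator and $u\in J\cap(D_t,\infty)$,
$$\frac{g_t'(u)}{|g_t(u)-V_j(t)|}\le\frac1{\operatorname{dist}(u,\partial J)}. \tag{2.4}$$
For a spectator on the right this is convexity. For one on the left, use $V_j\le0$, $g_t(u)\ge u$ and $g_t'\le1$.

At a contact time with $D_t\in J$, we have $V_j(t)=W_t$ exactly for the non-spectators. Their total weight is $\rho>-2$, so $t<\zeta$.

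For a stopping time $\tau<\zeta$, the *future* $f_\tau(\eta(\tau+\cdot))$ is conditionally an SLE$_\kappa(\underline\rho)$ with force points $V_j(\tau)-W_\tau$. Its objects are marked with a tilde. A point $u>D_\tau$ lies in $K$ if and only if $f_\tau(u)\in\widetilde K$.

### 2.2. A subadditive version of content

For a closed set $F\subset\mathbb R$ and a compact interval $I$, put
$$Y_r(F;I)=r^{-\alpha}\big|\{u\in I:\operatorname{dist}(u,F\cup\partial I)\le r\}\big|=r^{-\alpha}\Big(|F\cap I|+\sum_G\min(|G|,2r)\Big).$$
Here $G$ runs over the components of $I^\circ\setminus F$. Let $Y=\sup_{r>0}Y_r$. We omit $F$ when $F=K$. The two formulas give the following properties.

- **(Y1)** $Y_r(F;I)$ is monotone in $I$ and continuous in its endpoints. Hence $x\mapsto Y(F;[a,x])$ is nondecreasing and left-continuous.
- **(Y2)** If intervals $I_k$ tile $I$ up to countably many points, then $Y_r(F;I)\le\sum_kY_r(F;I_k)$. For $n$ tiles the two sides differ by at most $2nr^d$.
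- **(Y3)** If $\psi$ is increasing and $L$-Lipschitz, then $Y_r(\psi F;\psi I)\le L^dY_{r/L}(F;I)$.
- **(Y4)** If $F\cap I^\circ=\emptyset$, then $Y(F;I)\le2|I|^d$.
- **(Y5)** $Y_r(F;I)$ is within $2r^d$ of both $\operatorname{Cont}(F\cap I;r)$ and $r^{-\alpha}|\{u\in I:\operatorname{dist}(u,F)\le r\}|$.

**Covariance.** Suppose that on an open interval, $\operatorname{Cont}(F\cap I)=m(I)$ for all compact subintervals $I$, where $m$ is an atomless Radon measure. Let $\psi$ be an increasing $C^1$ diffeomorphism of that interval. Then the same holds for $\psi(F)$, with the measure $\psi_*((\psi')^dm)$. To see this, cut $I$ into short intervals, apply (Y3) to $\psi$ and $\psi^{-1}$, and use (Y2).

The measure $\mathcal H^\varphi|_F$ transforms by the same rule. Indeed $\varphi(Lr)/\varphi(r)\to L^d$, so an $L$-Lipschitz map multiplies $\mathcal H^\varphi$ by at most $L^d$.

### 2.3. The model

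The *model* is SLE$_\kappa(\rho)$ with a single force point at $0^+$, and $J=(0,\infty)$. Its law $\mathbb P_0$ is scale invariant. At a stopping time that is a contact time, its future is an independent copy of the model. We use three results of [Z1].

- **(M1)** [Theorem 6.17] Almost surely $\operatorname{Cont}(K\cap I)=\mu(I)$ for all compact intervals $I\subset[0,\infty)$, where $\mu$ is an atomless Radon measure with support $K\cap[0,\infty)$. Also $\mathbb E_0\mu(du)=c_0u^{-\alpha}du$ with $c_0>0$.
- **(M2)** [Theorems 3.1 and 4.1] $\mathbb P_0[\operatorname{dist}(u,\eta)\le r]\le C(r/u)^\alpha$, and $\mathbb P_0[\operatorname{dist}(u,K)\le r]\sim c_0(r/u)^\alpha$ as $r/u\to0$.
- **(M3)** [proof of Theorem 6.17] The variables $Z_r=r^{-\alpha}|\{u\in[0,1]:\operatorname{dist}(u,K)\le r\}|$ satisfy $\mathbb E_0(Z_r-Z_{r'})^2\le C(r\vee r')^{c}$.

By (M3), $\sup_{k\ge0}Z_{2^{-k}}\in L^2$. For $2^{-k-1}\le r\le2^{-k}$ we have $Z_r\le2^\alpha Z_{2^{-k}}$. By (Y5) and scaling,
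$$\mathbb E_0Y([0,s])\le Cs^d. \tag{2.5}$$
By (M1), $0$ is a limit of positive points of $K$. Scaling then gives $T_x<\infty$ almost surely, and $T_x\to0$ as $x\to0$.

For $s>0$ let
$$\sigma_s=\inf\{t:|W_t|\ge Ms/2\}\wedge(Ms)^2,$$
where the integer $M\ge2$ is fixed so large that $\mathbb P_0[T_s<\sigma_s]\ge3/4$.

Return to general force points. Call $I=[a,b]\subset J$ *regular* if $\operatorname{dist}(I,\partial J)\ge M|I|$. A *contact in $I$* is a contact time $t$ with $D_t\in[a,b)$.

**Lemma 4.** Let $I=[a,b]$ be regular and let $\tau$ be a stopping time. On the event that $\tau$ is a contact in $I$, let $s\in(0,f_\tau(b)]$ be $\mathcal F_\tau$-measurable. Given $\mathcal F_\tau$, the law of the future stopped at $\sigma_s$ is equivalent to that of the model stopped at $\sigma_s$. An event for the stopped curve with $\mathbb P_0$-probability at least $1/2$ has conditional probability at least $p:=\frac14e^{-4R^2/\kappa}$.

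*Proof.* The future has weight $\rho$ at $0^+$. Its spectators are at distance at least $Ms$ from $0$. On the left, this holds because $W_\tau\ge D_\tau\ge M|I|$ and $s\le|I|$. On the right, it follows from the last part of (2.3).

Spectators move away from $0$. So until $\sigma_s$, their total drift is at most $2R/(Ms)$ in absolute value. By Girsanov's theorem and uniqueness in law [MS, Theorem 2.2], the two stopped laws are equivalent, and the density of the model has second moment at most $e^{4R^2/\kappa}$. Apply Cauchy–Schwarz. ∎

## 3. A boundary martingale

Let $\chi:\mathbb R\to[0,1]$ be piecewise linear, possibly with jumps, and supported in a compact interval $[x,x']\subset J$. For $t<T_x\wedge\zeta$, define
$$P_t[\chi]=\int\chi\frac{f_t'}{f_t}du,\qquad Q_t[\chi]=\int\chi\frac{f_t''}{f_t'}du,$$
$$H_t[\chi]=\int\chi\frac{f_t'}{f_t^2}du,\qquad N_t[\chi]=\sqrt\kappa\int_0^tH_s[\chi]\,dB_s .$$
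We also use $P$ and $Q$ for other bounded functions with the same support. Note that $Q_0=0$. Put
$$\beta=(1+\tfrac\rho2)+(1-\tfrac\kappa4)=\tfrac14(2\rho+8-\kappa)>0 .$$

**Lemma 5.**

(a) Suppose $\int\chi(u)\operatorname{dist}(u,\partial J)^{-1}du\le1$. At every contact time $t<T_x$ with $D_t\in J$,
$$\big|N_t[\chi]-(1+\tfrac\rho2)P_t[\chi]-(1-\tfrac\kappa4)Q_t[\chi]\big|\le1+R .$$

(b) $H_t[\chi]^2\le\frac12\partial_tQ_t[\chi]$. If $\chi$ is nonincreasing on $[x,\infty)$, then $H_t[\chi]^2\le\frac12\partial_tQ_t[\chi^2]$.

(c) For $\chi_1,\chi_2$ with disjoint supports,
$$\int_0^tH_s[\chi_1]H_s[\chi_2]\,ds\le\frac12\iint\frac{\chi_1(u)\chi_2(v)}{(u-v)^2}\,du\,dv .$$

(d) Let $\chi_1,\dots,\chi_n$ have supports with left endpoints $x_i$, and let $\tau_i$ be stopping times. On $E=\{\tau_i<T_{x_i}\wedge\zeta\text{ for all }i\}$, put
$$\mathcal V=\kappa\int_0^\infty\Big(\sum_i\mathbf 1_{t<\tau_i}H_t[\chi_i]\Big)^2dt .$$
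Then for every $\theta$,
$$\mathbb E\Big[\mathbf 1_E\exp\Big(\theta\sum_iN_{\tau_i}[\chi_i]-\frac{\theta^2}2\mathcal V\Big)\Big]\le1.$$

*Proof.* (a) Let
$$h_t(u)=\log f_t(u)+\sum_j\frac{\rho_j}2\log|g_t(u)-V_j(t)|+\Big(1-\frac\kappa4\Big)\log f_t'(u).$$
Itô's formula gives
$$d\log f=-\frac{\sqrt\kappa\,dB}f+\frac{2-\kappa/2}{f^2}dt+\sum_j\frac{\rho_j\,dt}{f\,(V_j-W)},\qquad d\log|g-V_j|=-\frac{2\,dt}{f\,(V_j-W)} .$$
Together with (2.2), this gives $dh_t(u)=-\sqrt\kappa\,dB_t/f_t(u)$. Integration by parts in $u$ and stochastic Fubini give
$$N_t[\chi]=\int\chi\,(\partial_uh_t-\partial_uh_0)\,du.$$
The term $\partial_uh_0$ contributes at most $1+R/2$ in absolute value. The spectator terms of $\partial_uh_t$ contribute at most $R/2$, by (2.4). For the other force points, $g_t-V_j=f_t$.

(b) Since $\int_u^\infty f_t'/f_t^2=1/f_t(u)$,
$$H_t[\chi]^2=2\int\chi(u)\frac{f_t'(u)}{f_t(u)^2}\int_u^\infty\chi(v)\frac{f_t'(v)}{f_t(v)^2}\,dv\,du\le2\int\chi(u)\Big(\sup_{v\ge u}\chi(v)\Big)\frac{f_t'(u)}{f_t(u)^3}\,du .$$
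Now use (2.2).

(c) By (2.2),
$$\partial_t\frac{f_t'(u)f_t'(v)}{(f_t(u)-f_t(v))^2}=-2\,\frac{f_t'(u)f_t'(v)}{f_t(u)^2f_t(v)^2}.$$
The differentiated quantity is positive and starts at $(u-v)^{-2}$. Integrate.

(d) Replace $\tau_i$ by $\tau_i\wedge\zeta\wedge k\wedge\inf\{t:f_t(x_i)\le1/k\}$. The integrands are then bounded, so the exponential has mean one. On $E$ the new times equal the $\tau_i$ for large $k$. Apply Fatou's lemma. ∎

We will twice use the elementary inequality
$$0\le\log\Lambda\le y\Lambda+\log(1/y)\qquad(\Lambda\ge1,\ y>0). \tag{3.1}$$

### 3.1. Proof of (1.1)

It suffices to use the indices with $r_i\le\ell_i/8$, since the remaining factors are bounded below. For these indices let $x_i=u_i+2r_i$. Let $\chi_i$ decrease linearly from $1$ at $x_i$ to $0$ at $u_i+\ell_i/2$, and vanish elsewhere. Put $\tau_i=T_{u_i-r_i}$.

On the event in (1.1), each $\tau_i$ is a contact time with $|D_{\tau_i}-u_i|\le r_i$. In particular $\tau_i<T_{x_i}\wedge\zeta$. By Lemma 5(b) and (c),
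$$\mathcal V\le\frac\kappa2\sum_iQ_{\tau_i}[\chi_i^2]+\kappa\sum_{i<n}\int_{u_i}^{u_i+\ell_i/2}\frac{du}{u_{i+1}-u}\le\frac\kappa2\sum_iQ_{\tau_i}[\chi_i^2]+\kappa n .$$
Take $\theta=4\beta/\kappa$, so that $\kappa\theta^2/4=\theta\beta$ and $\theta(1+\rho/2)=\alpha$. By Lemma 5(d), it is enough to show that on our event
$$\theta N_{\tau_i}[\chi_i]-\theta\beta\,Q_{\tau_i}[\chi_i^2]\ge\alpha\log(\ell_i/r_i)-C. \tag{3.2}$$

Drop the indices, and put
$$\omega=\theta\beta\chi(1-\chi)-\alpha\chi,\qquad\Lambda=\ell f'/f.$$
By (2.3), $\Lambda\ge1$ on the support of $\chi$, and $\Lambda(x)\ge\ell/(3r)$. By Lemma 5(a), the left side of (3.2) is at least $\alpha P[\chi]+Q[\omega]-C$.

We have $f''/f'=f'/f+(\log\Lambda)'$ and $\omega(x)=-\alpha$. Integration by parts over the support gives
$$\alpha P[\chi]+Q[\omega]=\alpha\log\Lambda(x)+\theta\beta P[\chi(1-\chi)]-\int\omega'\log\Lambda\,du .$$
Here $|\omega'|\le C/\ell$. By (3.1) with $y=\varepsilon\chi(1-\chi)$, the last integral is at most $C\varepsilon P[\chi(1-\chi)]+C_\varepsilon$ in absolute value. Choosing $C\varepsilon\le\theta\beta$ proves (3.2). ∎

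### 3.2. Distortion at contact times

For a contact $t$ in $I=[a,b]$, put
$$\Psi_t(I)=\int_{D_t}^b(f_t'/f_t)^\alpha\,du.$$

**Proposition 6.** For regular $I=[a,b]$ and $L\ge1$ there are events $\mathcal B(I,L)$ with the following properties.

(i) For finitely many regular intervals with disjoint interiors, $\mathbb P[\bigcap_i\mathcal B(I_i,L_i)]\le e^{-\sum L_i}$.

(ii) Outside $\mathcal B(I,L)$, every contact $t$ in $I$ satisfies
$$\int_{D_t+\delta}^{b-\delta}\frac{f_t'}{f_t}\,du\le C\Big(L+\log\frac{|I|}\delta\Big)\quad\text{for }0<\delta<\frac{b-D_t}2, \tag{3.3}$$
and $\Psi_t(I)\le C_1L|I|^d$.

*Proof.* Let $\delta_k=2^{-k}|I|$ for $k\ge1$. Consider the points $x\in a+\delta_k\mathbb Z$ with $a<x\le b-2\delta_k$; there are at most $2^k$ of them. Let $\chi_{k,x}$ vanish outside $[x,b]$, equal $1$ on $[x+\delta_k,b-\delta_k]$, and interpolate linearly in between. Now take $\theta=\beta/\kappa$ and
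$$X_t[\chi]=\theta N_t[\chi]-\tfrac{\kappa\theta^2}4Q_t[\chi].$$
Let $\mathcal B(I,L)$ be the event that $X_t[\chi_{k,x}]\ge L+2k$ for some $k$, some $x$ and some $t<T_x\wedge\zeta$.

(i) Fix one pair $(k_i,x_i)$ for each $I_i$, and let $\tau_i$ be the first time the corresponding level is reached. Apply Lemma 5(b) to $\sum_i\mathbf 1_{t<\tau_i}\chi_i$, which is at most $1$. This gives $\mathcal V\le\frac\kappa2\sum_iQ_{\tau_i}[\chi_i]$. By Lemma 5(d), all levels are reached with probability at most $e^{-\sum(L_i+2k_i)}$. Sum over the choices, using $\sum_{k\ge1}2^ke^{-2k}<1$.

(ii) Choose $k$ with $\delta/4<\delta_k\le\delta/2$, and let $x$ be the first grid point strictly greater than $D_t$. Then $\chi=\chi_{k,x}$ equals $1$ on $[D_t+\delta,b-\delta]$, and $\Lambda=|I|f_t'/f_t\ge1$ on $[x,b]$. Integrate by parts, and use (3.1) with $y=\varepsilon2^{-k}\chi$ on the two ramps:
$$|Q_t[\chi]-P_t[\chi]|=\Big|\int\chi'\log\Lambda\,du\Big|\le\varepsilon P_t[\chi]+2\big(1+\log(2^k/\varepsilon)\big).$$
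For a small fixed $\varepsilon$, Lemma 5(a) now gives
$$\frac{X_t[\chi]}\theta\ge\frac{3\beta}4P_t[\chi]-C\,|Q_t[\chi]-P_t[\chi]|-C\ge\frac\beta2P_t[\chi]-Ck .$$
Since $X_t[\chi]<L+2k$, this proves (3.3).

Finally, the sets $[D_t+\delta_k,b-\delta_k]$ exhaust $(D_t,b)$, and the $k$-th adds length at most $2\delta_k$. Hölder's inequality gives
$$\Psi_t(I)\le C\sum_k\delta_k^d(L+k)^\alpha\le C_1L|I|^d. \qquad∎$$

## 4. The maximal inequality

**Lemma 7.** Let $I=[a,b]$ be regular. On the event that a stopping time $\tau$ is a contact in $I$,
$$\mathbb P\big[Y([D_\tau,b])\le C_2\Psi_\tau(I)\,\big|\,\mathcal F_\tau\big]\ge p .$$

*Proof.* Let $s=f_\tau(b)$, $s_k=2^{-k}s$ and $\psi=f_\tau^{-1}$. By (Y2), (Y3) and concavity,
$$Y([D_\tau,b])\le S:=\sum_{k\ge0}\psi'(s_{k+1})^d\,Y(\widetilde K;[s_{k+1},s_k]).$$
If $\widetilde K$ is sampled from the model, then (2.5) and the monotonicity of $\psi'$ give
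$$\mathbb E_0S\le C\int_0^s\psi'(z)^dz^{-\alpha}dz=C\Psi_\tau(I).$$
So for $C_2$ large, the event $\{S\le C_2\Psi_\tau(I),\ T_s<\sigma_s\}$ has model probability at least $1/2$. By (2.1) it is determined at time $\sigma_s$. Apply Lemma 4. ∎

Put $\xi(I)=Y(I)/|I|^d$. For $\gamma>0$, let $(\mathrm A_\gamma)$ denote the following statement.

> There is $C$ such that, for every finite family of regular intervals with disjoint interiors and all integers $L_i\ge1$,
> $$\mathbb P[\xi(I_i)>CL_i^\gamma\text{ for all }i]\le e^{-\sum L_i}.$$

We first prove this with a poor exponent, and then show that it improves itself.

**Lemma 8.** $(\mathrm A_2)$ holds.

*Proof.* Fix $I=[a,b]$ and $L$. Put $A=4C_1C_2L|I|^d$ and $n=\lceil4L/p\rceil$. Let $\tau_1=T_a$, and write $y_j=D_{\tau_j}$. Say that *round $j$ is played* if $\tau_j<\infty$ and $y_j<b$. In that case let
$$\tau_{j+1}=\inf\{t\ge\tau_j:Y([y_j,D_t\wedge b])>A\}.$$
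By (2.1) this is a stopping time. It is an entrance time of $D$ into a half-line, so every round starts at a contact in $I$.

By (Y1), (Y2) and (Y4), the part of $I$ between $y_j$ and $y_{j+1}$ has $Y\le A+2|I|^d$. The second term accounts for a final interval containing no point of $K$ in its interior. The same bound holds for $[y_j,b]$ if $\tau_{j+1}=\infty$. So if at most $n$ rounds are played,
$$Y(I)\le2|I|^d+n(A+2|I|^d)\le CL^2|I|^d.$$

Let $\mathcal E(I,L)$ be the event that rounds $1,\dots,n+1$ are played and $\Psi_{\tau_j}(I)\le4C_1L|I|^d$ for all $j\le n$. By Proposition 6(ii),
$$\{\xi(I)>CL^2\}\subset\mathcal B(I,4L)\cup\mathcal E(I,L).$$
Round $j+1$ can be played only if $Y([y_j,b])>A$. Applying Lemma 7 at $\tau_n,\dots,\tau_1$ gives
$$\mathbb P[\mathcal E(I,L)\mid\mathcal F_{T_a}]\le(1-p)^n\le e^{-4L}.$$
Also $\mathcal E(I,L)\in\mathcal F_{T_b}$. So these bounds multiply over intervals with disjoint interiors, by conditioning from right to left.

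Now take $N$ such intervals, and split the indices according to which of the two events occurs. One of the two classes carries at least half of $\sum L_i$. Using Proposition 6(i) for the events $\mathcal B$, each split therefore has probability at most $e^{-2\sum L_i}$. There are $2^N\le e^{\sum L_i}$ splits. ∎

**Lemma 9.** If $\gamma\ge1$, then $(\mathrm A_\gamma)$ implies $(\mathrm A_{\gamma-d})$.

*Proof.* Let $C$ be the constant in $(\mathrm A_\gamma)$. Cut $I_i$ into $L_i$ equal intervals $I_{ij}$; these are regular. Let $n_{ij}$ be the largest integer $n\ge1$ with $\xi(I_{ij})>Cn^\gamma$, or $0$ if there is none. By (Y2) and $\gamma\ge1$,
$$\xi(I_i)\le L_i^{-d}\sum_j\xi(I_{ij})\le CL_i^{-d}\Big(L_i+\sum_jn_{ij}\Big)^\gamma.$$

Suppose $\xi(I_i)>5^\gamma CL_i^{\gamma-d}$ for all $i$. Then there are integers $0\le m_{ij}\le n_{ij}$ with $\sum_jm_{ij}=4L_i$ for each $i$. The number of nonnegative integer arrays with these row sums is at most
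$$\prod_i\binom{5L_i}{L_i}\le(5e)^{\sum L_i}\le e^{3\sum L_i}.$$
For each array, apply $(\mathrm A_\gamma)$ to the intervals $I_{ij}$ with $m_{ij}\ge1$. It shows that $n_{ij}\ge m_{ij}$ for all $i,j$ with probability at most $e^{-4\sum L_i}$. A union bound finishes the proof. ∎

**Proof of (1.3).** Starting from $\gamma=2$, finitely many applications of Lemma 9 give $(\mathrm A_\gamma)$ for some $\gamma\le1$, and hence $(\mathrm A_1)$. One more application gives $(\mathrm A_\alpha)$. Thus $\|Y(I)\|_q\le Cq^\alpha|I|^d$ for regular $I$ and $q\ge1$.

The interior of any compact interval $I\subset\overline J$ can be tiled by regular intervals $I_k$ with $\sum|I_k|^d\le C|I|^d$. To do so, cut each half of $I$ dyadically toward its endpoint, and cut each piece into $M$ equal parts. By (Y2) and Minkowski's inequality, the moment bound extends to $I$. Therefore
$$\mathbb E\exp\big(c\,\xi(I)^{1/\alpha}\big)\le2\qquad\text{for every compact interval }I\subset\overline J. \tag{4.1}$$
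By (Y5) this gives (1.3), after decreasing $c$. ∎

Apply (4.1) and Borel–Cantelli to the dyadic subintervals of a fixed compact interval $I_0\subset\overline J$. Any subinterval is covered by two dyadic ones of comparable length. So almost surely, for all sufficiently short intervals $I\subset I_0$,
$$Y(I)\le C|I|^d\big(\log(1/|I|)\big)^\alpha. \tag{4.2}$$

## 5. Existence of the content, and its moments

**Lemma 10 (localization).** Consider a property of pairs $(U,F\cap U)$, with $U$ an open interval, that passes to open subintervals, is preserved by smooth increasing diffeomorphisms, and holds when $F\cap U=\emptyset$. Suppose it holds almost surely for $K\cap(0,\infty)$ in the model. Then almost surely there is a set $Z\subset J$, locally finite in $J$, such that the property holds for $K$ on every component of $J\setminus Z$.

*Proof.* The interval $J$ has a locally finite tiling by regular intervals, so it suffices to treat one of them, $I=[a,b]$.

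Let $\tau_1=T_a$. If $\tau_j$ is a contact in $I$, put $y_j=D_{\tau_j}$, and run the future until its time $\sigma_s$, where $s=f_{\tau_j}(b)$. Let $y_j'$ be the value of $D$ at the end of this run. Let $\tau_{j+1}$ be the entrance time of $D$ into $(y_j',\infty)$.

By Lemma 4, $y_j'\ge b$ with conditional probability at least $p$. So there are finitely many runs, and the intervals $[y_j,y_j']$ cover $K\cap I$.

By (2.1), $K\cap(y_j,y_j')$ is the image under $f_{\tau_j}^{-1}$ of the corresponding part of the boundary trace of the stopped future. The conditional law of that stopped curve is absolutely continuous with respect to the stopped model. Hence the property holds on $(y_j,y_j')$. Put $a$, $b$ and those $y_j,y_j'$ that lie in $I$ into $Z$. ∎

**Proposition 11.** Almost surely there is an atomless measure $\mu$ on $J$, finite on bounded sets and with support $\overline{K\cap J}$, such that $\operatorname{Cont}(K\cap I)=\mu(I)$ for every compact interval $I\subset\overline J$.

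*Proof.* By (M1), covariance and Lemma 10, there is an atomless Radon measure $\mu$ on $J\setminus Z$ that gives the content of $K$ in compact subintervals of $J\setminus Z$. Its support in $J\setminus Z$ is $K\cap(J\setminus Z)$. Extend $\mu$ by zero.

Let $I\subset\overline J$ be a compact interval. Remove from $I$ short intervals at the points of $I\cap\partial J$, and then short intervals around the finitely many remaining points of $Z$. By (4.2), the sum of $Y$ over the removed intervals can be made arbitrarily small. The rest of $I$ is a finite union of compact intervals in $J\setminus Z$. Letting the removed intervals shrink, (Y2) and (Y5) give $\operatorname{Cont}(K\cap I)=\mu(I)<\infty$.

For the support, it remains to exclude isolated points of $K\cap J$. An isolated point would equal $D_{T_a}\in[a,b)$ for some regular $[a,b]$ with rational endpoints. By Lemma 4 and §2.3, every such $D_{T_a}$ is almost surely a limit of larger points of $K$. ∎

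From now on $\mu$ denotes this measure. The $L^q$ convergence in Theorem 3 follows from (1.3) by dominated convergence. At a stopping time $\tau$ that is a contact time with $D_\tau\in J$, covariance gives
$$\mu=\psi_*\big((\psi')^d\,\widetilde\mu\big)\quad\text{on }J\cap(D_\tau,\infty),\qquad\psi=f_\tau^{-1}. \tag{5.1}$$

**End of the proof of Theorem 2.** Let $\mu_r(du)=r^{-\alpha}\mathbf 1\{\operatorname{dist}(u,K)\le r\}\,du$. By (Y5), $\mu_r(I)\to\mu(I)$ in every $L^q$. Hence $\mathbb E\mu_r^{\otimes n}\to\mathbb E\mu^{\otimes n}$ on all compact boxes, and so vaguely. The diagonals are null because $\mu$ is atomless. Now (1.1) gives the density $G_n$ and its upper bound.

In the model, $\ell_n=u_n$, and $\ell_i\ge u_i(u_{i+1}-u_i)/u_{i+1}$ for $i<n$. So $\prod\ell_i\ge\prod\Delta_i$, where $\Delta_i=u_i-u_{i-1}$. This is the upper bound in (1.2).

For the lower bound, take $r$ small and $i\ge2$. Condition at time $T_{u_{i-1}-r}$, on the event that $K$ has met the first $i-1$ intervals $[u_j-r,u_j+r]$. By (2.3),
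$$\frac{f(u_i+r)}{f(u_i-r)}\ge1+\frac{2r}{\Delta_i}.$$
By scaling and (M2), the $i$-th interval is therefore hit with conditional probability at least $(c_0-o(1))(r/\Delta_i)^\alpha$. The same bound holds for $i=1$. Multiplying and applying Fatou's lemma gives $G_n\ge c_0^n\prod\Delta_i^{-\alpha}$ almost everywhere. ∎

## 6. Sharpness of the tail

Let $I=[a,b]$ be regular. Work on the event that a stopping time $\tau$ is a contact in $I$, and put $y=D_\tau$. We first claim that for every nonincreasing $F\ge0$,
$$\mathbb E\Big[\int_y^bF\,d\mu\,\Big|\,\mathcal F_\tau\Big]\ge c_1\int_y^bF(u)(u-y)^{-\alpha}du. \tag{6.1}$$

In the model, $\mu([0,1])>0$ almost surely. So for small $c$, the event $\{\mu([0,z])\ge cz^d,\ T_z<\sigma_z\}$ has model probability at least $1/2$. By Lemma 4,
$$\mathbb E[\widetilde\mu([0,z])\mid\mathcal F_\tau]\ge pcz^d\qquad\text{for }z\le f_\tau(b).$$
The function $(F\circ\psi)(\psi')^d$ is nonincreasing. By (5.1) and the layer-cake formula, the left side of (6.1) is at least
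$$c_1\int_0^{f_\tau(b)}F(\psi(z))\,\psi'(z)^dz^{-\alpha}dz=c_1\int_y^bF\,(f_\tau'/f_\tau)^\alpha du.$$
Now (2.3) gives (6.1).

Next we show by induction on $n$, for all such $\tau$, that
$$\mathbb E[\mu([y,b])^n\mid\mathcal F_\tau]\ge m_n(b-y)^{nd},\qquad m_n=\frac{n!\,(c_1\Gamma(d))^n}{\Gamma(nd+1)}. \tag{6.2}$$
The case $n=0$ is trivial. For $w\ge0$ define the stopping time
$$\tau_w=\inf\{t\ge\tau:\mu([y,D_t\wedge b])>w\}.$$
It is finite exactly when $w<\mu([y,b])$. In that case $x_w=\inf\{x:\mu([y,x])>w\}$ is a limit of larger points of $K$, so $\tau_w$ is a contact in $I$ with $D_{\tau_w}=x_w$. Since $\mu([x_w,b])=\mu([y,b])-w$,
$$\mu([y,b])^n=n\int_0^\infty\mathbf 1_{\tau_w<\infty}\,\mu([x_w,b])^{n-1}dw.$$
Apply the induction hypothesis at $\tau_w$. The map $w\mapsto x_w$ pushes Lebesgue measure forward to $\mu|_{[y,b]}$. So by (6.1), the left side of (6.2) is at least
$$nm_{n-1}\,\mathbb E\Big[\int_y^b(b-u)^{(n-1)d}\mu(du)\,\Big|\,\mathcal F_\tau\Big]\ge nm_{n-1}c_1\int_y^b(b-u)^{(n-1)d}(u-y)^{d-1}du.$$
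The last expression equals $m_n(b-y)^{nd}$, which proves (6.2).

Now let $I_0\subset\overline J$ be a compact interval whose interior is hit with positive probability. Choose a regular $[a,b]\subset I_0$ whose left half is hit with positive probability, and take $\tau=T_a$. By (6.2), Stirling's formula and (4.1),
$$c'n^\alpha\le\|\mu(I_0)\|_n\le C'n^\alpha\qquad(n\ge1),$$
with constants depending on $I_0$ and on the force points. The Paley–Zygmund inequality for $\mu(I_0)^n$ gives
$$\mathbb P[\mu(I_0)\ge c'n^\alpha/2]\ge e^{-C''n}.$$
This proves (1.4) and completes Theorem 3. ∎

## 7. The Hausdorff measure

Until the last paragraph we work with the model. Let $\nu=\mathcal H^\varphi|_{K\cap[0,\infty)}$. The Hausdorff measure of a compact set can be computed from finite covers by rational intervals, so $\nu(I)$ is a measurable function of $K\cap I$.

### 7.1. Positivity

Let $I\subset[1,2]$ be an interval of length $\ell=2^{-k}$, $k\ge3$, with centre $u$. Let $\tau$ be the first time $\eta$ comes within $2\ell$ of $u$. By (M2), $\mathbb P_0[\tau<\infty]\le C\ell^\alpha$.

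By (2.1), $\mu(I)=0$ unless $\tau<\infty$ and $D_\tau\le u-2\ell$. In that case $f_\tau$ extends conformally to the disc of radius $2\ell$ about $u$. The Koebe distortion theorem and (Y3) give $\xi(I)\le C\widetilde\xi(f_\tau(I))$. Applying (4.1) to the future,
$$\mathbb P_0[\mu(I)>s\ell^d]\le C\ell^\alpha e^{-cs^{1/\alpha}},\qquad s>0.$$
For a large constant $A$, it follows that
$$\mathbb E_0\big[\mu(I);\ \mu(I)>A\varphi(\ell)\big]\le C\ell k^{-2}.$$

Sum this over all half-open dyadic intervals in $[1,2)$. Almost surely, $\mu$-almost every point of $[1,2)$ lies in only finitely many dyadic intervals with $\mu(I)>A\varphi(|I|)$.

Let $E_m$ be the set of points of $K\cap[1,2)$ that lie in no such interval of length at most $2^{-m}$. An interval $U$ of length in $(2^{-k-1},2^{-k}]$ meets at most two dyadic intervals of length $2^{-k}$. So $\mu(U\cap E_m)\le4A\varphi(|U|)$ for all sufficiently short $U$. Summing over covers gives $\mu(E_m)\le4A\,\nu([1,2])$. Letting $m\to\infty$,
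$$\mu([1,2])\le4A\,\nu([1,2])\quad\text{a.s.} \tag{7.1}$$

### 7.2. Finding a scale with large mass

We first show that
$$\mathbb P_0[W_{T_1}>x]\le Cx^{-c}. \tag{7.2}$$
Let $V$ be the force point process. Then $(V-W)/\sqrt\kappa$ is a Bessel process of dimension $1+2(\rho+2)/\kappa\in(1,2)$, and its zeros are the contact times.

Choose $t_0$ with $\mathbb P_0[T_1\le t_0]\ge1/2$. Let $z_0=0$, and let $z_{j+1}$ be the first zero after $z_j+t_0$. The increments $z_{j+1}-z_j$ are i.i.d. and have a polynomial tail, by the generalized arcsine law. On $\{T_1>z_j\}$ we have $f_{z_j}(1)\le1$. Hence $\mathbb P_0[T_1>z_n]\le2^{-n}$. Taking $n=\lceil\log x\rceil$,
$$\mathbb P_0[T_1>x]\le2^{-n}+n\,\mathbb P_0[z_1>x/n]\le Cx^{-c}.$$
Also $(1+\rho/2)V_t=(V_t-W_t)+\sqrt\kappa B_t$, so $\mathbb E_0V_t=C\sqrt t$. Since $W\le V$ and $V$ is nondecreasing,
$$\mathbb P_0[W_{T_1}>x]\le\mathbb P_0[T_1>x]+\mathbb P_0[V_x>x],$$
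which gives (7.2).

**Lemma 12.** There is $c_2>0$ such that, for all large $n$ and all positive $s_1,\dots,s_n$ with $s_{i+1}\ge2s_i$,
$$\mathbb P_0\big[\mu([0,s_i])<c_2s_i^d(\log n)^\alpha\text{ for all }i\big]\le1/n .$$

*Proof.* Let $m=\lfloor\sqrt n\rfloor$ and $t_i=s_{im}$ for $i\le m$, so that $t_{i+1}\ge2^mt_i$. Put $\tau_0=0$. Let $\tau_i$ be the time at which the future after $\tau_{i-1}$ first hits $[t_i/2,\infty)$. Let $X_i$ be the content of that future in $[0,t_i/2]$.

By (2.1) and the Markov property, the $X_i$ are independent, and $X_i$ has the law of $(t_i/2)^d\mu([0,1])$. The increment $W_{\tau_i}-W_{\tau_{i-1}}$ has the law of $(t_i/2)W_{T_1}$.

By (7.2), outside an event of probability $Cm2^{-cm}$, this increment is at most $t_{i+1}/4$ for every $i<m$. Then $W_{\tau_{i-1}}\le t_i/2$ for every $i\le m$. The map $\psi=f_{\tau_{i-1}}^{-1}$ satisfies $\psi'\ge1$ and $\psi(z)\le z+W_{\tau_{i-1}}$. So (5.1) gives $\mu([0,t_i])\ge X_i$.

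If $c_2$ is small and $n$ is large, (1.4) gives
$$\mathbb P_0\big[X_i\ge c_2t_i^d(\log n)^\alpha\big]\ge n^{-1/4}.$$
The probability in the lemma is therefore at most $\exp(-mn^{-1/4})+Cm2^{-cm}$, which is at most $1/n$ for large $n$. ∎

### 7.3. Finiteness

The interval $I=[2M,2M+2]$ is regular. Let $I_0=[2M,2M+1]$. We show that
$$\nu(I_0)\le C\mu(I)\quad\text{a.s.} \tag{7.3}$$

Let $k$ be large and $\delta=4^{-k}$. Partition $I_0$ into cells $[x,x+\delta]$. For each cell put $y=D_{T_x}$ and $f=f_{T_x}$. Call the cell

- *occupied* if it meets $K$, that is, if $y\le x+\delta$;
- *tame* if it is occupied and $\log\big(f(y+2^{-k})/f(y+\delta)\big)\le C_3k$;
- *rich* if it is occupied and $\mu([y,y+r])\ge c_3r^d(\log k)^\alpha$ for some $r\in[\delta,2^{-k-1}]$.

By (3.3), we can choose $C_3$ so that all occupied cells are tame outside $\mathcal B(I,k)$. By Borel–Cantelli, almost surely this holds for all large $k$.

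Tameness is $\mathcal F_{T_x}$-measurable. For a tame cell, at least half of the $k$ radii $r=2^{-j}$, $k<j\le2k$, satisfy
$$f(y+2r)\le e^{2C_3}f(y+r).$$
For such $r$ put $s=f(y+r)$. Convexity gives $f'\le e^{2C_3}s/r$ on $(y,y+r]$. Hence by (5.1),
$$\mu([y,y+r])\ge c\,(r/s)^d\,\widetilde\mu([0,s]).$$
By (2.3), the values of $s$ for distinct radii differ by a factor of at least $2$. So by Lemma 12, for a suitable $c_3$, a tame cell fails to be rich with conditional probability at most $2/k$.

Let $n_k$ be the number of cells that are tame but not rich. By (M2),
$$\mathbb E_0[n_k\varphi(\delta)]\le C\delta^{-1}\cdot\delta^\alpha\cdot k^{-1}\cdot\delta^d(\log k)^\alpha=\frac{C(\log k)^\alpha}{k}\longrightarrow0 .$$
By Fatou's lemma, $\liminf_kn_k\varphi(\delta)=0$ almost surely.

Each rich cell is contained in an interval $U=[x,y+r]\subset I$ with $\delta\le|U|\le2r\le2^{-k}$. This interval satisfies $\varphi(|U|)\le C\mu(U)$. From these finitely many intervals, choose a subfamily with the same union that covers no point more than twice. Add the $n_k$ remaining cells.

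For large $k$, we obtain a cover of $K\cap I_0$ of mesh at most $2^{-k}$, whose $\varphi$-sum is at most $C\mu(I)+n_k\varphi(\delta)$. This proves (7.3).

### 7.4. Proof of Theorem 1

With $q=1+1/(2M)$, the intervals $q^{-n}I_0$, $n\ge0$, cover $(0,1]$. So scaling, (7.1) and (7.3) give
$$0<\mathbb E_0\nu([0,1])<\infty.$$
Define
$$c_*=\frac{\mathbb E_0\nu([0,1])}{\mathbb E_0\mu([0,1])},$$
which depends only on $\kappa$ and $\rho$. By scaling, $\nu$ and $c_*\mu$ have the same mean measure.

Consider
$$\mathcal M_x=\nu([0,x])-c_*\mu([0,x]),\qquad x\ge0.$$
This process is integrable, continuous and of finite variation. By (2.1), it is adapted to the filtration $(\mathcal F_{T_x})_{x\ge0}$.

Neither measure charges $[x,D_{T_x}]$. Beyond $D_{T_x}$, both are obtained by the rule (5.1) from the measures $\widetilde\nu$ and $c_*\widetilde\mu$ of an independent copy of the model. These two have the same mean measure. Hence
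$$\mathbb E_0[\mathcal M_{x'}-\mathcal M_x\mid\mathcal F_{T_x}]=0\qquad\text{for }x'>x.$$
A continuous martingale of finite variation is constant. Thus $\nu=c_*\mu$ almost surely in the model.

Finally, allow arbitrary force points. Consider the property that $\operatorname{Cont}(F\cap I)$ exists, is finite, and equals $c_*^{-1}\mathcal H^\varphi(F\cap I)$ for all compact subintervals $I$. By covariance, it satisfies the hypotheses of Lemma 10. So $\mathcal H^\varphi|_K=c_*\mu$ on $J\setminus Z$, and neither measure charges the countable set $Z\cup\partial J$. Together with Proposition 11, this proves Theorem 1. ∎

## References

- [AS1] T. Alberts, S. Sheffield, *Hausdorff dimension of the SLE curve intersected with the real line*, Electron. J. Probab. 13 (2008).
- [AS2] T. Alberts, S. Sheffield, *The covariant measure of SLE on the boundary*, Probab. Theory Related Fields 149 (2011); arXiv:0810.0940.
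- [Du] J. Dubédat, *SLE and the free field: partition functions and couplings*, J. Amer. Math. Soc. 22 (2009).
- [FZ] R. Fakhry, D. Zhan, *Existence of multi-point boundary Green's function for chordal Schramm–Loewner evolution (SLE)*, arXiv:2208.13667.
- [La] G. F. Lawler, *Minkowski content of the intersection of a Schramm–Loewner evolution (SLE) curve with the real line*, J. Math. Soc. Japan 67 (2015).
- [MS] J. Miller, S. Sheffield, *Imaginary geometry I: interacting SLEs*, Probab. Theory Related Fields 164 (2016).
- [MW] J. Miller, H. Wu, *Intersections of SLE paths: the double and cut point dimension of SLE*, Probab. Theory Related Fields 167 (2017).
- [O] OpenAI, *An explicit exact Hausdorff gauge for SLE*, preprint, September 2026, github.com/openai/math.
- [RZ] M. A. Rezaei, D. Zhan, *Higher moments of the natural parameterization for SLE curves*, arXiv:1412.3700.
- [SZ] O. Schramm, W. Zhou, *Boundary proximity of SLE*, Probab. Theory Related Fields 146 (2010).
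- [TW] S. J. Taylor, J. G. Wendel, *The exact Hausdorff measure of the zero set of a stable process*, Z. Wahrsch. Verw. Gebiete 6 (1966).
- [Z1] D. Zhan, *Boundary Green's functions and Minkowski content measure of multi-force-point SLE$_\kappa(\underline\rho)$*, arXiv:2106.12670.
- [Z2] D. Zhan, *An exact Hausdorff measure as natural length for SLE*, arXiv:2610.15066.
- [Z3] D. Zhan, *Exponential integrability of SLE Minkowski content*, arXiv:2611.34878.
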